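\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Separated Beurling numbers]{Separated Beurling numbers with more than $\pi(x)$ primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Beurling prime system $1<a_1<a_2<\cdots$ is called separated if any two distinct formal products of its elements differ by at least $1$. A question of Shapiro, recorded by Erd\H{o}s, asks whether such a system can have at most $\pi(x)$ elements up to $x$. We prove that the answer is negative at every $x\geq 10^{9}$. For large $x$, the maximal number $M(x)$ of elements up to $x$ in a separated system satisfies
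\[ M(x)>\pi(x)+\frac{x^{1/3}}{\log^{2}x}. \]
We also show that one and the same system can exceed $\pi(x)$ throughout an interval of the form $[y,\exp(y^{1/3}/(2\log y))]$. The main tool is a perturbation theorem, which turns any finite set of integers whose multiplicative relations are all long into a separated system. The exponent $1/3$ is the best that this theorem can give.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Beurling's generalized numbers \cite{Beurling} provide a framework for asking which properties of the positive integers govern the distribution of the primes. One starts from a finite or infinite sequence $\P$ of real numbers $1<a_1<a_2<\cdots$, the \emph{generalized primes}, and takes as \emph{generalized integers} the formal products $a^{\alpha}=\prod_i a_i^{\alpha_i}$, where the $\alpha_i$ are non-negative integers and only finitely many of them are non-zero. We write
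\[ \pi_{\P}(x)=\#\{i \mid a_i\leq x\} \]
and reserve $\pi(x)$ for the counting function of the ordinary primes. The monograph \cite{DZ} gives a thorough account of the subject.

It is natural to ask whether the ordinary primes are extremal among all these systems, and Erd\H{o}s records two questions of this kind in \cite[p.~103]{Erdos80}. The first is Beurling's conjecture that only the ordinary primes generate $x+o(\log x)$ generalized integers up to $x$. It was studied by Olofsson \cite{Olofsson} and has recently been disproved by Pavlenkov \cite{Pavlenkov}. The second, which Erd\H{o}s attributes to Shapiro, concerns the spacing of the generalized integers and is the subject of this article.

\begin{definition}\label{def:separated}
The system $\P$ is \emph{separated} if
\begin{equation}\label{eq:separated}
|a^{\alpha}-a^{\beta}|\geq 1\qquad\text{whenever } \alpha\neq\beta .
\end{equation}
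We denote by $M(x)$ the largest value of $\pi_{\P}(x)$ over all separated systems $\P$.
\end{definition}

The ordinary primes form a separated system, so that $\pi(x)\leq M(x)\leq x-1$ for $x\geq1$. The question \cite[p.~103, (13)]{Erdos80}, which is Problem 951 in \cite{Bloom}, is whether every separated system satisfies
\begin{equation}\label{eq:ES}
\pi_{\P}(x)\leq \pi(x),
\end{equation}
that is, whether $M(x)=\pi(x)$.

There is good evidence in favor of \eqref{eq:ES}. It holds when the $a_i$ are integers, because \eqref{eq:separated} makes them multiplicatively independent and the integers up to $x$ generate a group of rank $\pi(x)$. It also holds on average for every separated system (Remark \ref{r:average}). Beurling systems with gaps bounded from below have been investigated by Lagarias \cite{Lagarias} and by Ruzsa \cite{Ruzsa}, who constructed examples that do not consist of integers. On the other hand, a computer-found counterexample to \eqref{eq:ES} at the small value $x=10$ is reported in the commentary to \cite[Problem 951]{Bloom}. This left open whether \eqref{eq:ES} is true once $x$ is large, and we know of no earlier counterexamples at arbitrarily large $x$.

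Our first result shows that \eqref{eq:ES} fails at every large $x$, and by a power of $x$.

\begin{theorem}\label{t:main}
We have $M(x)>\pi(x)$ for every real $x\geq 10^{9}$. Moreover, for all sufficiently large $x$,
\begin{equation}\label{eq:main}
M(x)>\pi(x)+\frac{x^{1/3}}{\log^{2}x}.
\end{equation}
\end{theorem}

The violation is not confined to the vicinity of one point. A single system can stay ahead of the ordinary primes over an exponentially long range.

\begin{theorem}\label{t:long}
For every sufficiently large $y$ there is an infinite separated system $\P$ such that
\[ \pi_{\P}(x)>\pi(x)\qquad\text{for all } x\in\left[y,\ \exp\left(\frac{y^{1/3}}{2\log y}\right)\right]. \]
\end{theorem}

Both theorems come from the observation that the rank argument for integers is unstable. Any $\pi(x)+1$ integers up to $x$ satisfy a multiplicative relation, but its exponents may be enormous, and then a minute perturbation of the integers suffices to break it. The difficulty is that a perturbation of size $\delta$ also destroys the unit gaps between products larger than about $1/\delta$. We deal with this by first raising all the integers to a power $1+\varepsilon$. For products of moderate size the gaps then survive because of integrality. For larger products the power creates enough room for a measure-theoretic argument, and the two ranges meet. The outcome is the following statement, in which the excess over $\pi(x)$ plays no role.

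\begin{theorem}\label{t:perturbation}
Let $Y\geq100$ and let $m_1<\dots<m_n$ be integers in $[2,Y]$. Suppose that every non-zero $c\in\Z^{n}$ with $\prod_i m_i^{c_i}=1$ satisfies
\begin{equation}\label{eq:longrelations}
\max_i|c_i|>(8Y\log Y)^{2}.
\end{equation}
Then there are real numbers $a_i\in(m_i,m_i+1)$ such that $a_1,\dots,a_n$ is a separated system.
\end{theorem}

The article is organized as follows. Section \ref{sec:prelim} fixes the notation and shows that finite separated systems extend to infinite ones. Theorem \ref{t:perturbation} is proved in Section \ref{sec:perturbation}. In Section \ref{sec:chains} we construct large sets of integers that satisfy \eqref{eq:longrelations} and deduce Theorems \ref{t:main} and \ref{t:long}. Section \ref{sec:optimal} shows that Theorem \ref{t:perturbation} cannot yield an exponent larger than $1/3$ in either of these results.

We end with a word on scope. Our systems depend on $x$, or on $y$. The results settle the extremal problem of whether $M(x)=\pi(x)$ for large $x$, and they show that \eqref{eq:ES} does not hold beyond any absolute threshold. One may also read the question as asking whether each fixed system satisfies \eqref{eq:ES} beyond a threshold that depends on the system. We do not decide that variant, nor whether $M(x)\sim\pi(x)$.

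\section{Separated systems and multiplicative relations}\label{sec:prelim}

This section contains notation and two elementary facts about separated systems. Throughout, $\log$ is the natural logarithm and $\log_2$ is the logarithm to base $2$.

\subsection{Notation}
For $c\in\Z^{n}$ we write $c=c^{+}-c^{-}$, where $c^{+}$ and $c^{-}$ have non-negative entries and disjoint supports. We put $\|c\|_{\infty}=\max_i|c_i|$ and $\|c\|_1=\sum_i|c_i|$. Since all generalized integers are at least $1$, we may cancel common factors in \eqref{eq:separated}. Thus $a_1,\dots,a_n$ is separated if and only if
\begin{equation}\label{eq:reduced}
|a^{c^{+}}-a^{c^{-}}|\geq1\qquad\text{for all } c\in\Z^{n}\setminus\{0\}.
\end{equation}
An infinite system is separated if and only if all of its finite initial segments are.

Let $m_1,\dots,m_n\geq2$ be integers. The \emph{height} of $c\in\Z^n$ is
\[ H(c)=\max\{m^{c^{+}},m^{c^{-}}\}, \]
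and it satisfies
\begin{equation}\label{eq:height}
\|c\|_{\infty}\leq\max\{\|c^{+}\|_1,\|c^{-}\|_1\}\leq\log_2H(c).
\end{equation}
A \emph{relation} is a non-zero $c\in\Z^n$ with $m^{c^{+}}=m^{c^{-}}$, and its \emph{length} is $\|c\|_{\infty}$.

\subsection{Extension of finite systems}
The next lemma reduces our task to finite systems. Extension results of this type are known (cf. \cite{Ruzsa} and the commentary to \cite[Problem 951]{Bloom}); we include the short proof.

\begin{lemma}\label{l:extension}
Every finite separated system is an initial segment of an infinite separated system.
\end{lemma}

\begin{proof}
It suffices to adjoin one generalized prime to a separated system $a_1,\dots,a_n$. Let $\mathcal{N}$ be its set of generalized integers and put
\[ C=\sum_{u\in\mathcal{N}}u^{-1/4}=\prod_{i=1}^{n}(1-a_i^{-1/4})^{-1}<\infty. \]
Then $\mathcal{N}$ has at most $Cw^{1/4}$ elements up to $w$. Let $T>a_n+2$. By \eqref{eq:reduced}, a number $t\in[T,2T]$ can be adjoined unless
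\begin{equation}\label{eq:badt}
|t^{k}u-v|<1
\end{equation}
for some $k\geq1$ and $u,v\in\mathcal{N}$. For fixed $k,u,v$, the solutions $t\in[T,2T]$ of \eqref{eq:badt} form a set of measure at most $2T^{1-k}u^{-1}$, and there are none unless $v\leq(3T)^{k}u$. The excluded numbers $t$ therefore have total measure at most
\[ \sum_{k\geq1}\sum_{u\in\mathcal{N}}C(3T)^{k/4}u^{1/4}\cdot2T^{1-k}u^{-1}\leq 2C^{2}T\sum_{k\geq1}\left(\frac{3}{T^{3}}\right)^{k/4}=O(T^{1/4}). \]
This is smaller than $T$ when $T$ is large.
\end{proof}

\begin{remark}\label{r:average}
The $j$th smallest generalized integer of a separated system is at least $j$. Hence
\[ \prod_i(1-a_i^{-\sigma})^{-1}\leq\zeta(\sigma)=\prod_p(1-p^{-\sigma})^{-1},\qquad\sigma>1, \]
which is an averaged form of \eqref{eq:ES}. In particular, if $\pi_{\P}(x)\geq\pi(x)$ for all $x$, then $\P$ is the sequence of ordinary primes. An excess in one range must thus be paid for by a deficit in another. In our examples there is a deficit below $y$.
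\end{remark}

\section{The perturbation theorem}\label{sec:perturbation}

We now prove Theorem \ref{t:perturbation}. Let $Y$ and $m_1,\dots,m_n$ be as in its statement, and set
\begin{equation}\label{eq:parameters}
\varepsilon=\frac{1}{4Y\log Y},\qquad R=\lfloor(8Y\log Y)^{2}\rfloor+1,\qquad\delta=\frac{\varepsilon}{4R\,2^{R}}.
\end{equation}
By hypothesis, every relation has length at least $R$. For $\xi\in[0,1]^{n}$ we define
\begin{equation}\label{eq:defa}
a_i=a_i(\xi)=m_i^{1+\varepsilon}e^{\delta\xi_i},\qquad i=1,\dots,n.
\end{equation}
Since $\delta\leq\varepsilon\leq1/(4Y)$, we have
\[ 0<\log\frac{a_i}{m_i}\leq\varepsilon\log Y+\delta\leq\frac{1}{2Y}<\log\left(1+\frac{1}{m_i}\right). \]
Thus $m_i<a_i<m_i+1$ for every choice of $\xi$, and in particular the $a_i$ are increasing.

We verify \eqref{eq:reduced} in two ranges of the height. The first lemma uses integrality and holds for all $\xi$.

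\begin{lemma}\label{l:small}
If $c\neq0$ and $H(c)<2^{R}$, then $|a^{c^{+}}-a^{c^{-}}|\geq1$ for every $\xi\in[0,1]^{n}$.
\end{lemma}

\begin{proof}
By \eqref{eq:height}, both $\|c^{+}\|_1$ and $\|c^{-}\|_1$ are smaller than $R$. In particular, $c$ is not a relation, so the positive integers $U=m^{c^{+}}$ and $V=m^{c^{-}}$ are distinct. Replacing $c$ by $-c$ if necessary, we may assume that $U\geq V+1\geq2$. As $\delta R\leq1$,
\[ a^{c^{+}}\geq U^{1+\varepsilon}\qquad\text{and}\qquad a^{c^{-}}\leq V^{1+\varepsilon}e^{\delta R}\leq U^{\varepsilon}V(1+2\delta R). \]
Furthermore, $2\delta RV\leq2\delta R\,2^{R}=\varepsilon/2$. Consequently,
\[ a^{c^{+}}-a^{c^{-}}\geq U^{\varepsilon}(U-V-2\delta RV)\geq2^{\varepsilon}\left(1-\frac{\varepsilon}{2}\right)\geq1. \]
The last step is the inequality $2^{-\varepsilon}\leq1-\varepsilon/2$, which holds on $[0,1]$ by convexity.
\end{proof}

The remaining vectors $c$ include all the relations. We treat them by the covering argument familiar from the convergence case of the Khintchine--Groshev theorem. The next estimate says that the factor $H(c)^{\varepsilon}$ gained in \eqref{eq:defa} outweighs the number of vectors of a given height.

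\begin{lemma}\label{l:count}
For every integer $h\geq R$,
\[ \frac{64R}{\varepsilon}(2h+1)^{n}\leq2^{\varepsilon h}. \]
\end{lemma}

\begin{proof}
We have $R\leq h$, $64/\varepsilon=256Y\log Y\leq h$, $2h+1\leq h^{2}$, and $n\leq Y-1$. The left-hand side is therefore at most $h^{2Y}$. Since $Y\geq100$, we have $(8Y\log Y)^{2}\leq Y^{4}$. The function $t/\log t$ increases for $t\geq e$, so
\[ \frac{h}{\log h}\geq\frac{(8Y\log Y)^{2}}{4\log Y}=\frac{4Y}{\varepsilon}. \]
It follows that $2^{\varepsilon h}\geq h^{4Y\log2}\geq h^{2Y}$.
\end{proof}

\begin{lemma}\label{l:large}
The set of $\xi\in[0,1]^{n}$ for which $|a^{c^{+}}-a^{c^{-}}|<1$ for some $c\in\Z^n$ with $H(c)\geq2^{R}$ has Lebesgue measure at most $1/2$.
\end{lemma}

\begin{proof}
Fix $c$ with $H=H(c)\geq2^{R}$, and write $u=a^{c^{+}}$ and $v=a^{c^{-}}$. Then $\max\{u,v\}\geq H^{1+\varepsilon}\geq2$. If $|u-v|<1$, it follows that $\min\{u,v\}>H^{1+\varepsilon}/2$, whence
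\begin{equation}\label{eq:slab}
\left|(1+\varepsilon)\sum_{i=1}^{n}c_i\log m_i+\delta\sum_{i=1}^{n}c_i\xi_i\right|=\left|\log\frac{u}{v}\right|\leq\frac{|u-v|}{\min\{u,v\}}<2H^{-1-\varepsilon}.
\end{equation}
Choose $i$ with $c_i\neq0$. When the other coordinates of $\xi$ are fixed, \eqref{eq:slab} confines $\xi_i$ to an interval of length at most $4\delta^{-1}H^{-1-\varepsilon}$. By Fubini's theorem, this number also bounds the measure of the set of $\xi$ excluded by $c$.

Let $h\geq R$ be an integer. If $2^{h}\leq H(c)<2^{h+1}$, then $\|c\|_{\infty}\leq h$ by \eqref{eq:height}, so there are at most $(2h+1)^{n}$ such vectors. In view of \eqref{eq:parameters} and Lemma \ref{l:count}, the total excluded measure is at most
\[ \sum_{h\geq R}(2h+1)^{n}\,\frac{4}{\delta}\,2^{-(1+\varepsilon)h}=\sum_{h\geq R}2^{R-h}\cdot\frac{16R}{\varepsilon}(2h+1)^{n}2^{-\varepsilon h}\leq\frac14\sum_{h\geq R}2^{R-h}=\frac12. \qedhere \]
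\end{proof}

\begin{proof}[Proof of Theorem \ref{t:perturbation}]
Take any $\xi\in[0,1]^{n}$ outside the set of Lemma \ref{l:large}. By that lemma and Lemma \ref{l:small}, the numbers \eqref{eq:defa} satisfy \eqref{eq:reduced}.
\end{proof}

\section{Integers with only long relations}\label{sec:chains}

To apply Theorem \ref{t:perturbation} we need more than $\pi(x)$ integers up to $x$ without short relations. We obtain them by replacing groups of small primes with chains. A chain has one more element than the group it replaces, and the exponents in its relations double at each link.

\begin{lemma}\label{l:chain}
Let $\ell\geq1$ and let $q_0,\dots,q_{\ell}$ be distinct primes. Every relation among the $\ell+2$ distinct integers
\begin{equation}\label{eq:chain}
q_0,\quad q_0q_1^{2},\quad q_1q_2^{2},\quad\dots,\quad q_{\ell-1}q_{\ell}^{2},\quad q_{\ell}
\end{equation}
has length at least $2^{\ell}$.
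\end{lemma}

\begin{proof}
Let $(c_0,\dots,c_{\ell+1})$ be a relation, indexed in the order of \eqref{eq:chain}. The exponent of $q_0$ gives $c_0+c_1=0$, and for $1\leq j\leq\ell$ the exponent of $q_j$ gives $2c_j+c_{j+1}=0$. Hence $c_0=-c_1$ and $c_{j+1}=(-2)^{j}c_1$. As the relation is non-zero, $c_1\neq0$, and so $|c_{\ell+1}|\geq2^{\ell}$.
\end{proof}

The following theorem contains both of our main results.

\begin{theorem}\label{t:general}
Let $100\leq y\leq Y$ and put
\[ E(y,Y)=\left\lfloor\frac{\pi(y^{1/3})}{2\log_2(16Y\log Y)}\right\rfloor. \]
There is an infinite separated system $\P$ such that
\begin{equation}\label{eq:general}
\pi_{\P}(x)\geq\pi(x)+E(y,Y)-1\qquad\text{for all } x\in[y,Y].
\end{equation}
\end{theorem}

\begin{proof}
Let $\ell$ be the least integer with $2^{\ell}>(8Y\log Y)^{2}$. Then $\ell+1\leq2\log_2(16Y\log Y)$, so we can choose $E=E(y,Y)$ pairwise disjoint groups of $\ell+1$ primes, none of which exceeds $y^{1/3}$. Starting from the set of all primes up to $Y$, replace each group by its chain \eqref{eq:chain}, and call the resulting set $\M$. All the primes removed and all the integers inserted are at most $y$, and each replacement adds one element. Therefore
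\begin{equation}\label{eq:countM}
\#\{m\in\M\mid m\leq x\}=\pi(x)+E,\qquad x\in[y,Y].
\end{equation}

Consider a relation among the elements of $\M$. A prime outside the groups divides only one element of $\M$, namely itself, so its exponent in the relation is zero. Different chains involve disjoint sets of primes. The relation thus restricts to a relation on at least one chain, and Lemma \ref{l:chain} shows that its length is at least $2^{\ell}$. This verifies \eqref{eq:longrelations}.

Theorem \ref{t:perturbation} now provides a separated system with one generalized prime in $(m,m+1)$ for each $m\in\M$. We extend it to an infinite separated system $\P$ by Lemma \ref{l:extension}. If $m\leq x-1$, the generalized prime attached to $m$ is smaller than $x$. Since $(x-1,x]$ contains only one integer, \eqref{eq:general} follows from \eqref{eq:countM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
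Theorem \ref{t:general} with $y=Y=x$ gives $M(x)\geq\pi(x)+E(x,x)-1$. By the prime number theorem,
\[ E(x,x)\sim\frac{3\log2}{2}\cdot\frac{x^{1/3}}{\log^{2}x},\qquad x\to\infty. \]
As $\frac32\log2=1.039\ldots>1$, this proves \eqref{eq:main}.

For the explicit range we need $E(x,x)\geq2$, that is,
\begin{equation}\label{eq:explicit}
\pi(x^{1/3})\geq4\log_2(16x\log x).
\end{equation}
If $10^{9}\leq x\leq10^{10}$, the left-hand side is at least $\pi(1000)=168$, while the right-hand side is at most $4\log_2(3.7\cdot10^{12})<168$.

Let $x\geq10^{10}$. Then $16\log x\leq x^{3/10}$, so the right-hand side of \eqref{eq:explicit} is smaller than $8\log x$. Since $\pi(z)>z/\log z$ for $z\geq17$ \cite[Corollary 1]{RS}, the left-hand side exceeds $3x^{1/3}/\log x$. It remains to note that $3x^{1/3}\geq8\log^{2}x$. This holds at $x=10^{10}$, where the two sides are approximately $6463$ and $4242$, and $x^{1/3}/\log^{2}x$ increases for $x\geq e^{6}$.
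\end{proof}

\begin{proof}[Proof of Theorem \ref{t:long}]
Take $Y=\exp(y^{1/3}/(2\log y))$, which exceeds $y$ when $y$ is large. The prime number theorem gives
\[ \lim_{y\to\infty}\frac{\pi(y^{1/3})}{2\log_2(16Y\log Y)}=3\log2=2.079\ldots>2. \]
Hence $E(y,Y)\geq2$ for all large $y$, and Theorem \ref{t:general} applies.
\end{proof}

\section{Optimality of the exponent for the method}\label{sec:optimal}

One may wonder whether a better choice of integers in Theorem \ref{t:perturbation} would increase the exponent $1/3$. We show here that it would not. The proof encodes integers as edges between their large prime factors, a device that goes back to Erd\H{o}s \cite{Erdos38}. We also use Siegel's lemma \cite[Lemma 2.9.1]{BG}: a system of $s\geq1$ homogeneous linear equations in $N>s$ unknowns, with integer coefficients of absolute value at most $A\geq1$, has a non-zero integer solution whose entries have absolute value at most $(NA)^{s/(N-s)}$.

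\begin{proposition}\label{p:short}
Let $x\geq8$ and $s=\pi(x^{1/3})$. Let $E\geq1$ be an integer, and put $n=\pi(x)+E$ and $N=s+E$. Any $n$ integers in $[2,x]$ satisfy a relation of length at most
\[ 4N\,(4Nn\log_2x)^{s/E}. \]
\end{proposition}

\begin{proof}
Denote the integers by $m_1,\dots,m_n$, and call a prime $p\leq x$ \emph{large} if $p>x^{1/3}$. Each $m_i$ has at most two large prime factors, counted with multiplicity. We form a multigraph, with loops allowed, whose vertices are the large primes and one extra vertex $\ast$. Its $i$th edge joins the two large prime factors of $m_i$, with $\ast$ standing in for each missing factor. We view $w\in\Z^{n}$ as a weighting of the edges. The \emph{load} of $w$ at a vertex is the sum of the weights of the incident edges, loops being counted twice. At a large prime $p$, the load is the exponent of $p$ in $\prod_im_i^{w_i}$.

Let $\kappa$ be the number of connected components. Choose a spanning tree and a root in each of them, with $\ast$ as the root of its own component. As there are $\pi(x)-s+1$ vertices, the number of edges outside the trees is $N-1+\kappa$. To each such edge $e$ we attach a vector $w^{e}$. It gives weight $1$ to $e$ and, for each of the two ends of $e$, adds the weights $-1,1,-1,\dots$ along the tree path from that end to the root. Then $\|w^{e}\|_{\infty}\leq2$. The load of $w^{e}$ vanishes except possibly at the root, where it is $0$ or $\pm2$.

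Consider a component that does not contain $\ast$ and in which some $w^{e_0}$ has non-zero load. We discard $w^{e_0}$, and replace every other $w^{e}$ of non-zero load in this component by $w^{e}\pm w^{e_0}$, with the sign that cancels the load. At most $\kappa-1$ vectors are discarded in total. The remaining vectors are linearly independent, because each is the only one that is non-zero on its own edge $e$. We thus obtain $N$ linearly independent vectors $w^{(1)},\dots,w^{(N)}$, with entries of absolute value at most $4$ and with zero load at every large prime.

The rational numbers $\prod_im_i^{w^{(j)}_i}$ involve only the $s$ primes up to $x^{1/3}$, with exponents of absolute value at most $4n\log_2x$. By Siegel's lemma, there are integers $t_1,\dots,t_N$, not all zero and of absolute value at most $(4Nn\log_2x)^{s/E}$, for which $c=\sum_jt_jw^{(j)}$ satisfies $\prod_im_i^{c_i}=1$. By linear independence $c\neq0$, and $\|c\|_{\infty}\leq4N\max_j|t_j|$.
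\end{proof}

\begin{corollary}\label{c:optimal}
Let $Y\geq100$ and let $\M$ be a set of integers in $[2,Y]$ that satisfies the hypothesis of Theorem \ref{t:perturbation}.
\begin{itemize}
\item[$(i)$] We have $\#\M<\pi(Y)+\pi(Y^{1/3})$.
\item[$(ii)$] If $8\leq y\leq Y$ and more than $\pi(y)$ elements of $\M$ are at most $y$, then $Y\leq\exp(Cy^{1/3})$, where $C$ is an absolute constant.
\end{itemize}
\end{corollary}

\begin{proof}
If $(i)$ failed, we could apply Proposition \ref{p:short} with $x=Y$ and $E=s$ to a subset of $\M$. Since $n\leq Y$, this would give a relation of length at most
\[ 64s^{2}n\log_2Y\leq64Y^{5/3}\log_2Y<(8Y\log Y)^{2}, \]
contrary to \eqref{eq:longrelations}. For $(ii)$, we apply Proposition \ref{p:short} with $x=y$ and $E=1$. By Chebyshev's bound $\pi(y^{1/3})\log y=O(y^{1/3})$, it yields a relation of length $\exp(O(y^{1/3}))$, and \eqref{eq:longrelations} forces this length to exceed $Y$.
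\end{proof}

Thus the excess in Theorem \ref{t:main} and the logarithm of the upper endpoint in Theorem \ref{t:long} are both within a logarithmic factor of what Theorem \ref{t:perturbation} allows. Corollary \ref{c:optimal} does not give an upper bound for $M(x)$, since a separated system need not arise from integers in this way.

\end{document}
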